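# A sharp neck condition for curve shortening flow with an ambient force field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuthbertson, Wheeler and Wheeler proved that short plane curves with sufficiently large curvature shrink to round points under the flow with normal velocity $\sigma_1k+\sigma_2+\langle V,\nu\rangle$. We replace the curvature hypothesis by an isoperimetric condition that allows nonconvex curves. For $\sigma_2>0$ the threshold is $4\sigma_2/(\pi\sigma_1)$. It is exact when $V=0$, and exact in the small-area limit for every $V$. Arbitrarily close to the threshold there are flows that stay embedded until their singular time but do not shrink to round points.

## 1. Introduction

Let $\gamma_0$ be a smooth embedded closed plane curve, with inward normal $\nu$, curvature $k$, length $L_0$ and enclosed area $A_0$. Let $\sigma_1>0$. After rescaling time, replacing $V$ by $V/\sigma_1$ and reparametrising, the flow above becomes
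$$\partial_t\gamma=(k+\sigma)\nu+V(\gamma),\qquad \sigma=\sigma_2/\sigma_1. \tag{1}$$
We assume that $V$ is smooth and that
$$\lambda:=\sup_{x\in\mathbb R^2,\ |e|=1}|\langle DV(x)e,e\rangle|<\infty .$$
For flows confined to a compact set this is no restriction, since $V$ can be cut off.

Let $[0,T)$ be the maximal interval of smooth existence. We say that the flow **shrinks to a round point** $x_0$ if $T<\infty$, every $\gamma_t$ is embedded, and $(\gamma_t-x_0)/\sqrt{2(T-t)}$ converges smoothly to the unit circle.

### Previous results

For $\sigma=0$ and $V=0$, every embedded curve shrinks to a round point (Gage–Hamilton [GH], Grayson [Gra]). Laws that are independent of orientation, such as (1) with $\sigma=0$, preserve embeddedness. Grayson-type theorems for such laws are due to Angenent, Oaks and Zhu [An, O, Z]. Our concern is therefore $\sigma\ne0$, where embeddedness can be lost.

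For $V=0$, convex curves are treated by Chou–Zhu [CZ], and convex or close-to-convex curves by He–Wheeler–Wheeler [HWW]. For $V=0$ and outward forcing, Dittberner [D] proved a distance comparison principle when every arc has total curvature at least $-\pi$. Blow-ups of forced flows are studied in [CNV, HZ].

For general $\sigma$ and $V$, the best round-point theorem I know is [CWW, Theorem 1.2]. It works in a region $U$ that confines the flow and on which $|V|\le C_0$,
$$|DV|\le C_1,\qquad |\langle D^2V(e,e),e^\perp\rangle|\le C_2\quad(|e|=1). \tag{2}$$
It requires both $L_0<M(\sigma,C_0,C_1,C_2)$ and $\min k>K$, where $K\ge 0$ is the largest root of
$$\Pi(z)=z^3+\min(\sigma,0)z^2-3C_1z-C_2 .$$
These hypotheses keep the curve uniformly convex.

### New results

A *side* $D$ of a curve is its interior $\Omega$ or its exterior. For $E\subset D$ of finite area, let $P(E)$ be its perimeter relative to $D$, so boundary lying on the curve is not counted. For a curve of length $L$, define
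$$h=\inf_{E\subset\Omega}P(E)\Big(\frac1{|E|}+\frac1{|\Omega\setminus E|}\Big),\qquad h_{\rm ext}=\inf_{\substack{E\subset\mathbb R^2\setminus\overline\Omega\\0<|E|\le L^2/\pi}}\frac{P(E)}{|E|},$$
where $0<|E|<|\Omega|$ in the first infimum. These Cheeger-type constants measure how thin the necks on each side are.

**Theorem A.** *The flow shrinks to a round point in each of the following cases.*

**(+)** *$\sigma\ge0$, $\ \eta:=\pi-\frac32\lambda A_0>0$, $\ 32\sigma\sqrt{A_0}<13\eta^2$, and $h(\gamma_0)>4\sigma/\eta$.*

**(−)** *$\sigma<0$, $\ 2|\sigma|L_0+3\lambda L_0^2<\pi^2$, and $h_{\rm ext}(\gamma_0)>2\pi|\sigma|/(\pi^2-3\lambda L_0^2)$.*

*If $\sigma>0$ and $\lambda=0$, the single condition $h(\gamma_0)>4\sigma/\pi$ suffices.*

There is no curvature hypothesis, and in (+) there is no length hypothesis. Both constants are positive and scale like inverse length, so every embedded curve satisfies the hypotheses once it is scaled down enough.

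**Corollary B.** *A convex curve shrinks to a round point if either*

*(a) $|\sigma|L_0+\lambda L_0^2\le3$, or*

*(b) $\min k>K$ and the flow stays in a region where (2) holds.*

Thus each of the two hypotheses of [CWW] can be dispensed with. In (a), $k>K$ is replaced by $k\ge0$, and neither $C_0$ nor $C_2$ appears. In (b), the length hypothesis is dropped.

**Theorem C (sharpness).** *Let $\sigma>0$ and let $V$ be arbitrary. For every $\delta>0$ there is a smooth embedded curve with*
$$L_0<\delta,\qquad k>-\delta,\qquad h>\frac{4\sigma}{\pi}-\delta$$
*whose flow has $T<\infty$ and is embedded on all of $[0,T)$, but does not shrink to a round point.*

So for $\sigma>0$ the constant $4\sigma/\pi$ in Theorem A and the curvature bound $0$ in Corollary B(a) are both optimal, for every $V$. Moreover, Grayson's theorem fails even for flows that never self-intersect. I do not claim optimality of the constant in (−), or of the auxiliary smallness conditions.

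Finally, we sharpen the exponential convergence stated in [CWW].

**Theorem D.** *Suppose the flow shrinks to a round point $x_0$. Put $\varrho=\sqrt{2(T-t)}$, and let $c'=V(c)$, $c(T)=x_0$. Let $S$ be the trace-free symmetric part of $DV(x_0)$. Then $(\gamma_t-c(t))/\varrho$ is eventually a polar graph with*
$$r(\theta)=1+\frac\sigma3\varrho+\varrho^2\log\frac1\varrho\,\langle Se_\theta,e_\theta\rangle+O(\varrho^2),\qquad e_\theta=(\cos\theta,\sin\theta),$$
*in every $C^n$ norm.*

### Method

The constant forcing widens necks on one side of the curve and narrows them on the other. On the first side we adapt Huisken's distance comparison [Hu2]. On the second we adapt the isoperimetric method of Hamilton [Ha] and Andrews–Bryan [AB], with a comparison function suited to the forcing.

The threshold has a simple meaning. A thin neck of width $d$ closes in time about $d/2\sigma$, while a lobe of area $A/2$ disappears in time about $A/2\pi$. These times agree when $4d/A=4\sigma/\pi$.

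## 2. Preliminaries

We use the standard local theory [An, CZ]: short-time existence, smooth dependence on initial data, interior estimates, and continuation while position and curvature stay bounded. With $\mathbf t$ the unit tangent, the evolution equations are
$$\partial_t\,ds=(-k^2-\sigma k+\langle D_{\mathbf t}V,\mathbf t\rangle)\,ds,\qquad A'=-2\pi-\sigma L+\int_\Omega\operatorname{div}V, \tag{3}$$
$$k_t=k_{ss}+k^3+\sigma k^2+\big(\langle D_\nu V,\nu\rangle-2\langle D_{\mathbf t}V,\mathbf t\rangle\big)k+\langle D^2V(\mathbf t,\mathbf t),\nu\rangle . \tag{4}$$
Note that $|\operatorname{div}V|\le2\lambda$. At a maximum of $|\gamma|$ we have $\partial_t|\gamma|\le|\sigma|+|V(0)|+\lambda|\gamma|$, so the flow is bounded on bounded time intervals.

Let $[0,T_*)\subset[0,T)$ be the maximal interval on which the flow is embedded. In case (+), $A'\le-2\pi+2\lambda A$. In case (−), $LL'\le-4\pi^2+2\pi|\sigma|L+\lambda L^2$. Hence
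$$T_*<\infty,\qquad A\le A_0\ \text{ in case }(+),\qquad L\le L_0\ \text{ in case }(-). \tag{5}$$

For $E$ in the interior or the exterior, respectively, put
$$m(E)=\frac{|E|\,|\Omega\setminus E|}{|\Omega|}\qquad\text{or}\qquad m(E)=\min(|E|,a_*),\quad a_*=L_0^2/\pi .$$
In the interior, $h=\inf P/m$ and
$$m(E)=\frac1{2|\Omega|}\iint_{\Omega\times\Omega}|1_E(x)-1_E(y)|\,dx\,dy. \tag{6}$$

For points $p,q$ of the curve, let $\ell_1,\ell_2$ be the lengths of the two arcs between them, and let $d_D(p,q)$ be their path distance in $\overline D$. Call a side **noncollapsed** if, for some $c>0$, one of the following holds throughout $[0,T_*)$:

- **(N1)** $d_D(p,q)\ge c\min(\ell_1,\ell_2)$ for all $p,q$;
- **(N2)** $P(E)\ge c\sqrt{m(E)}$ for all $E\subset D$ of finite area.

In Sections 3 and 4, $\nu$ and $k$ are taken with respect to the normal pointing into $D$, and $D$ lies to the left of the curve. Equation (1) then holds with $\sigma$ replaced by $\sigma_D$, where $\sigma_D=\sigma$ for the interior and $\sigma_D=-\sigma$ for the exterior.

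## 3. The side on which necks widen

**Lemma 1.** *If $T_*<\infty$ and $\sigma_D\le0$, then $D$ satisfies (N1).*

*Proof.* Put $d=d_D$ and $\psi=\ell_1\ell_2/L$. The ratio $d/\psi$ extends continuously to the diagonal, with value $1$. Let
$$\epsilon(t)=\epsilon_0e^{-(2\lambda+3\sigma^2)t},\qquad 0<\epsilon_0<\min\Big(\frac1{20},\ \min_{t=0}\frac d\psi\Big).$$
It suffices to show that $Z=d-\epsilon\psi$ stays positive off the diagonal. Suppose it first vanishes at $(p,q,t_0)$, with $p\neq q$.

For any third point $p'$ of the curve, $\psi(p,q)<\psi(p,p')+\psi(p',q)$. So a shortest path from $p$ to $q$ contains no such point, and is a segment with interior in $D$.

This segment is transversal to the curve at both ends. Otherwise, moving an endpoint by arclength $r$ would decrease $d$ by at least $r-O(r^2)$ and change $\psi$ by at most $r$, making $Z$ negative. Hence $d$ is the Euclidean distance near $(p,q,t_0)$.

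Take the direction from $p$ to $q$ to be $(1,0)$. Then $\mathbf t_p=(\cos\alpha,-\sin\alpha)$ and $\mathbf t_q=(\cos\beta,\sin\beta)$ with $\alpha,\beta\in(0,\pi)$. Let $\ell_1$ be the length from $p$ to $q$. The first variations give
$$\cos\alpha=\cos\beta=\epsilon(\ell_2-\ell_1)/L .$$
The second variation along $(p-r,q+r)$ gives
$$-(k_p+k_q)\sin\alpha+8\epsilon/L\ge0 .$$
Therefore
$$\dot d\ge-(k_p+k_q+2\sigma_D)\sin\alpha-\lambda d\ge-8\epsilon/L-\lambda d .$$

The total curvatures $\theta_i$ of the two arcs are congruent to $\pm2\alpha$ modulo $2\pi$. Since $|\cos\alpha|\le1/20$, we have $|\theta_i|\ge3$. By (3) and the inequalities of Cauchy–Schwarz and Young,
$$\dot\ell_i\le-\frac{\theta_i^2}{\ell_i}+|\sigma\theta_i|+\lambda\ell_i\le-\frac{8.1}{\ell_i}+(\lambda+3\sigma^2)\ell_i .$$
Now $\dot\psi=(\ell_2^2\dot\ell_1+\ell_1^2\dot\ell_2)/L^2$ and $\ell_2^2/\ell_1+\ell_1^2/\ell_2\ge L$, so
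$$\dot\psi\le-8.1/L+(\lambda+3\sigma^2)\psi .$$
Thus $\dot Z\ge0.1\,\epsilon/L>0$, which is impossible at a first zero. ∎

## 4. The side on which necks narrow

**Lemma 2.** *Every embedded curve satisfies $h\sqrt A\le9/\sqrt\pi$.*

*Proof.* By the centrepoint theorem, there is a point $z$ such that every line through $z$ leaves at least a third of the area on each side. Each such cut has $m\ge2A/9$. The mean length of these cuts is
$$\frac1\pi\int_\Omega\frac{dx}{|x-z|}\le2\sqrt{A/\pi},$$
because for given area the integral is largest for a disc centred at $z$. ∎

We use two standard facts about the relative isoperimetric problem on a side of a smooth closed curve; see [AB, Grü].

- **(F1)** $P(E)\ge(\sqrt{2\pi}-o(1))\sqrt{m(E)}$ as $m(E)\to0$.
- **(F2)** If $E$ minimises $P$ among sets of its area, its relative boundary is a finite disjoint union of circles and of circular arcs or segments meeting the curve orthogonally.

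**Proposition 3.** *Under the hypotheses of Theorem A, a side with $\sigma_D>0$ satisfies (N2).*

*Proof.* **Step 1: the comparison function.** The hypotheses allow us to choose $H$ as follows. In case (+), $D$ is the interior, and we require
$$4\sigma/\eta<H<h(\gamma_0),\qquad 2H^2\sqrt{A_0}<13\sigma. \tag{7}$$
In case (−), $D$ is the exterior, and we require
$$\frac{2|\sigma|}{\pi-3\lambda a_*}<H<\min\big(h_{\rm ext}(\gamma_0),\pi/L_0\big). \tag{8}$$
Put $\Phi(m)=Hm+\epsilon\sqrt m$. We prove that $P(E)\ge\Phi(m(E))$ on $[0,T_*)$ if $\epsilon>0$ is small. Constants $C$ below are independent of $\epsilon$ and $t$.

By (5), $m\le A_0/4$ in case (+), and $m\le a_*$ in case (−). Lemma 2 and (8) then give, for small $\epsilon$ and all positive values of $m$ in these ranges,
$$\Phi(m)\le3\sqrt m<\sqrt{4\pi m}. \tag{9}$$
In the exterior, sets with $|E|\ge a_*$ satisfy
$$P(E)\ge\sqrt{4\pi|E|}-L\ge L_0>\Phi(a_*). \tag{10}$$

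Let $\mu(t)=\inf_E P(E)/\Phi(m(E))$. This function is continuous, since nearby time slices differ by diffeomorphisms $C^1$-close to the identity. At $t=0$ we have $P\ge H'm$ for some $H'>H$. By (F1), also $P\ge c\sqrt m$. So $\mu(0)>1$ for small $\epsilon$. Suppose that $\mu$ first equals $1$ at a time $t_0<T_*$.

**Step 2: a minimiser bounded by one arc.** Take a minimising sequence at time $t_0$. By (F1), $m$ stays away from $0$ along it. In the interior, compactness gives a minimiser $E$.

In the exterior, the areas are eventually below $a_*$ by (10). Pass to a local limit $E$, and let $b$ be the area lost at infinity. Cutting along large circles and applying the isoperimetric inequality to the outer parts gives
$$\Phi(|E|+b)\ge P(E)+\sqrt{4\pi b}\ge\Phi(|E|)+\sqrt{4\pi b}.$$
Subadditivity of $\Phi$ and (9) force $b=0$. So $E$ is a minimiser, and $|E|<a_*$ by (10).

By (F2), the relative boundary of $E$ has finitely many components $\Gamma_j$. Each divides $D$ into two parts. Let $E_j$ be one of these parts with finite area. Then $m(E)\le\sum m(E_j)$. In the interior this follows from (6), and in the exterior from $E\subset\bigcup E_j$. If there were at least two components, strict subadditivity would give
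$$P(E)=\sum P(E_j)\ge\sum\Phi(m(E_j))>\Phi(m(E)).$$
So there is one component $\Gamma$. By (9) it is not a full circle. It is therefore an arc of length $d=\Phi(m)$ and constant curvature $\kappa$, meeting the curve orthogonally at points $p,q$. We take $\kappa>0$ when $\Gamma$ bends towards $E$.

**Step 3: variations.** In the interior, let $A_1=|E|$ and $A_2=A-A_1$, and put $x=A_1/A$, $y=A_2/A$. Let $\ell_i$ be the length of the arc of the curve adjacent to the $i$-th part. In the exterior the formulas below hold with $x=0$, $y=1$, $1/A=0$, and the terms with index $2$ omitted.

Move $\Gamma$ away from $E$ through parallel arcs at distance $r$, extended or shortened so that they end on the curve. At $r=0$,
$$d'=\kappa d,\qquad d''=-(k_p+k_q),\qquad A_1'=d,\qquad A_1''=\kappa d .$$
Since $d-\Phi(m)$ has a minimum at $r=0$, we obtain $\kappa=(y-x)\Phi'$ and
$$-(k_p+k_q)\ge\kappa^2d+d^2\big((y-x)^2\Phi''-2\Phi'/A\big). \tag{11}$$

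For $t$ near $t_0$, transport a slight extension of $\Gamma$ by the flow of $V$, and use it to cut $D_t$. By orthogonality, at $t_0$,
$$\dot d\ge-(k_p+k_q)-2\sigma_D-\lambda d. \tag{12}$$
By Gauss–Bonnet, the two arcs of the curve have total curvatures $\pi-\kappa d$ and $\pi+\kappa d$. Hence
$$\dot A_1\le-\pi+\kappa d-\sigma_D\ell_1+2\lambda A_1,\qquad \dot A_2\le-\pi-\kappa d-\sigma_D\ell_2+2\lambda A_2 .$$
We have $\dot m=y^2\dot A_1+x^2\dot A_2$, $\ m=y^2A_1+x^2A_2$ and $y^2-x^2=y-x$. With $\Lambda=y^2\ell_1+x^2\ell_2$, it follows that
$$-\Phi'\dot m\ge\Phi'\big(\pi(x^2+y^2)+\sigma_D\Lambda-2\lambda m\big)-\kappa^2d. \tag{13}$$

At the first contact time, $\dot d-\Phi'\dot m\le0$. Combining this with (11)–(13) gives
$$2\sigma_D\ge\Phi'\Big(\pi(x^2+y^2)+\sigma_D\Lambda-2\lambda m-\frac{2d^2}A\Big)-\lambda d-|\Phi''|d^2 .$$
Here $\Phi'\ge H$ and $d=m\Phi'+\frac\epsilon2\sqrt m$. Also $|\Phi''|d^2\le\frac32\epsilon\Phi'$, because $d\le3\sqrt m$ and $d\le2m\Phi'$. Dividing by $\Phi'$, we get
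$$\frac{2\sigma_D}H\ge\pi(x^2+y^2)-3\lambda m+\Big(\sigma_D\Lambda-\frac{2d^2}A\Big)-C\epsilon. \tag{14}$$
In the exterior the right side is at least $\pi-3\lambda a_*-C\epsilon$. This contradicts (8) for small $\epsilon$.

**Step 4: the interior.** We show that the bracket in (14) is at least $-C\epsilon$. By symmetry assume $z:=y-x\ge0$. Then $\Lambda=x^2L+z\ell_1$. The isoperimetric inequality gives
$$L\ge\sqrt{4\pi A},\qquad \ell_1\ge\sqrt{4\pi Ax}-d\ge\sqrt{4\pi Ax}-HAxy-C\epsilon .$$
By (5) and Lemma 2, $H\sqrt A\le9/\sqrt\pi$. Moreover $\sqrt x\ge\frac{3\sqrt3}2xy$ and $\frac{3\sqrt3}2-\frac9{2\pi}>1.16$. Thus
$$\Lambda+C\epsilon\ge\sqrt{4\pi A}\;xy\Big(\frac{1-z}{1+z}+1.16z\Big).$$
The last factor is at least $0.92(1-z^2)=3.68xy$. Indeed, $(1+z)$ times the difference equals
$$0.08-0.76z+2.08z^2+0.92z^3,$$
and the quadratic part has negative discriminant. Since $7.36\sqrt\pi>13$, we obtain
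$$\Lambda\ge13\sqrt A\,x^2y^2-C\epsilon .$$

On the other hand, $2d^2/A\le2H^2Ax^2y^2+C\epsilon$. By (7), the bracket in (14) is at least $-C\epsilon$. Finally $x^2+y^2\ge\frac12$ and $m\le A_0/4$, so (14) gives $2\sigma/H\ge\eta/2-C\epsilon$. This contradicts (7) for small $\epsilon$. ∎

## 5. Noncollapsed flows shrink to round points

This section combines Huisken's monotonicity formula [Hu1], a time-slice argument as in Stone [St], and White's blow-up argument [W].

**Proposition 4.** *If $T_*<\infty$ and both sides are noncollapsed, then $T_*=T$ and the flow shrinks to a round point.*

*Proof.* **Monotonicity.** The function $\beta=\sigma+\langle V,\nu\rangle$ is bounded along the flow, say $|\beta|\le B$. Set
$$\rho=\frac{e^{-|x-x_0|^2/4(t_0-t)}}{\sqrt{4\pi(t_0-t)}},\qquad \Theta_{x_0,t_0}(t)=\int_{\gamma_t}\rho\,ds,\qquad Q=k+\frac{\langle x-x_0,\nu\rangle}{2(t_0-t)} .$$
Huisken's computation gives
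$$\Theta'=-\int Q(Q+\beta)\rho\,ds\le-\frac12\int Q^2\rho\,ds+\frac{B^2}2\Theta. \tag{15}$$
Consequently the length of $\gamma_t$ in any disc of radius $r$ is at most $Cr$. Also the limit $\Theta(x_0):=\lim_{t\to T_*}\Theta_{x_0,T_*}(t)$ exists.

Fix $x_0$. Write $\sqrt{2(T_*-t)}=e^{-\tau}$ and $\Gamma_\tau=e^\tau(\gamma_t-x_0)$. By (15), there are $\tau_j\in[j,j+1]$ with
$$\int_{\Gamma_{\tau_j}}(k+\langle x,\nu\rangle)^2e^{-|x|^2/2}\,ds\to0 .$$

**Limits of these slices.** Their curvatures are locally bounded in $L^2$. In particular they cannot collapse to a point, since $\int k^2\ge4\pi^2/L$. Arclength parametrisations based in a bounded set therefore subconverge in $C^1_{\rm loc}$ to complete solutions of $k=-\langle x,\nu\rangle$. On such a solution $ke^{-|x|^2/2}$ is constant and $|k|\le|x|$. So it is either a line through $0$ or a bounded curve whose curvature never vanishes.

In the second case, the length bound shows that the whole curves converge in $C^1$ to a closed curve. This curve has turning number one, so it is convex. By Abresch–Langer [AL] it is the unit circle. Then $\Theta(x_0)=\sqrt{2\pi/e}>1$.

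Suppose instead that, along a subsequence, all such limits are lines. Since the slices are embedded, a further subsequence converges locally to a single line with some finite multiplicity $n\ge0$. We claim that $n\le1$.

Otherwise, two adjacent sheets are graphs over $[-2,2]$ and bound a strip in one side $D$, with width tending to $0$. This contradicts (N1) at once. If $D$ satisfies (N2), consider the two halves of the strip, over $[-2,0]$ and $[0,2]$. In at least one of them, all subsets have $m(E)\ge|E|/2$. Let $a(r)$ be the area of the part of that half within horizontal distance $r$ of its middle. By scale invariance, (N2) gives $a'\ge c\sqrt{a/2}$. So $a(1)\ge c^2/8$, again a contradiction.

The length bound controls the Gaussian tails, so $\Theta(x_0)=n\le1$ in this case. We conclude that, for each $x_0$, either $\Theta(x_0)\le1$ or the full sequence $\Gamma_{\tau_j}$ converges in $C^1$ to the unit circle.

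**The circle occurs.** Suppose $\Theta\le1$ everywhere. If the curvature is unbounded, choose points $x_j\in\gamma_{t_j}$ at which $|k|$ attains its maximum over $[0,t_j]$, with these maxima tending to infinity and $x_j\to x_0$. Rescale parabolically by these maxima. A subsequence converges to a smooth ancient curve shortening flow with $|k|\le1$, and with $|k|=1$ at the space-time origin.

By (15), its Gaussian integrals centred at the origin are at most $e^{B^2(T_*-t')/2}\Theta_{x_0,T_*}(t')$ for every $t'<T_*$. So they are at most $1$. By smoothness and monotonicity they are also at least $1$. The limit is therefore self-similar. Its curvature is bounded up to time $0$, so it is flat, which is a contradiction.

Thus the curvature is bounded and the flow extends smoothly past $T_*$. A double point of $\gamma_{T_*}$ would have $\Theta\ge2$, so $\gamma_{T_*}$ is embedded. This contradicts the definition of $T_*$.

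**Smooth convergence.** Take $x_0$ for which $\Gamma_{\tau_j}$ converges to the circle. The parabolically rescaled flows starting from $\Gamma_{\tau_j}$ are polar graphs $r=e^v$ satisfying
$$v_t=e^{-2v}\Big(\frac{v_{\theta\theta}}{1+v_\theta^2}-1\Big)+F_j(\theta,v,v_\theta).$$
Here $F_j\to0$ in $C^\infty_{\rm loc}$ and $v(\cdot,0)\to0$ in $C^1$. The maximum principle for $v$ and $v_\theta$, followed by interior estimates, gives smooth convergence to the shrinking circle on compact subintervals of $(0,\frac12)$. The intervals $[\tau_j+1,\tau_j+3]$ cover all large $\tau$. Hence $\Gamma_\tau$ converges smoothly to the unit circle, and $T_*=T$. ∎

**Proof of Theorem A.** Combine (5), Lemma 1 and Propositions 3 and 4. If $\lambda=0$ and $h(\gamma_0)>4\sigma/\pi$, then $\eta=\pi$, and Lemma 2 gives
$$32\sigma\sqrt{A_0}<72\sqrt\pi<13\pi^2 .$$
So (+) holds. ∎

**Proof of Corollary B.** (a) First let $\sigma\ge0$. From $A_0\le L_0^2/4\pi$ we get
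$$\eta\ge\pi-\lambda L_0^2/8>\max(\sigma L_0,2),\qquad 32\sigma\sqrt{A_0}<28<13\eta^2 .$$
The Dyer–Frieze inequality [DF] states that in a convex domain
$$P(E)\ge\frac{2}{\operatorname{diam}\Omega}\min(|E|,|\Omega\setminus E|).$$
Hence $h\ge4/L_0>4\sigma/\eta$, and (+) holds.

Now let $\sigma<0$, and let $E$ lie in the exterior. By convexity, $E\cup\Omega$ has perimeter at least $L_0$. So the part of $\partial E$ on the curve has length at most $P(E)$, and $2P(E)\ge\sqrt{4\pi|E|}$. This gives $h_{\rm ext}\ge\pi/L_0$. Since $2|\sigma|L_0+3\lambda L_0^2\le9<\pi^2$, (−) holds.

(b) By (4), $k_{\min}'\ge\Pi(k_{\min})$. So $T<\infty$ and $k\ge k_0>0$ throughout. In particular the curves are convex and $T_*=T$.

If $\inf A>0$, the domains have bounded diameter and inradius bounded below. Convexity then gives (N1) on both sides, and Proposition 4 forces $A\to0$, a contradiction. So $\inf A=0$.

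By Blaschke's rolling theorem, $\overline\Omega_t$ is an intersection of discs of radius $1/k_0$. It therefore contains the lens of that radius spanned by a diameter, so $A\ge ck_0L^3$ with $c>0$ absolute. Thus $\inf L=0$, and (a) applies at a later time. ∎

## 6. Sharpness: proof of Theorem C

We slide a thin ellipse through a narrow gate that closes before the enclosed area can vanish.

**The initial curves.** Assume $\delta<\sigma$, and put $h_1=4\sigma/\pi-\delta/2$. Fix constants with
$$\pi h_1/4<\sigma'<\sigma''<\sigma,\qquad \sigma'/\sigma''<\vartheta<1 .$$
We will choose $R$ small, then $N$ large, then $\varepsilon$ small. Put
$$b=\pi R^2h_1/8,\qquad b'=\sigma'R^2/2>b,\qquad \iota=(b'-b)/2 .$$
Choose a smooth function $\chi$ with $|u|\le\chi(u)\le|u|+\iota$, and $\chi(u)=|u|$ for $|u|\ge\iota$. For $\xi\in[-2R,2R]$ and $|x-\xi|<R$, define
$$e_\xi=\sqrt{R^2-(x-\xi)^2},\qquad g=b'+Nx^2,\qquad f_\xi=\tfrac12\big(e_\xi+g-\chi(e_\xi-g)\big).$$
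Then $f_\xi\le\min(e_\xi,g)$. At each $x$, either $f_\xi=e_\xi$ or $f_\xi\ge b$.

The sets $G_\xi=\{|x-\xi|<R,\ |y|<f_\xi(x)\}$ form a smooth family of smooth domains. As $N\to\infty$, $|G_\xi|\to\pi R^2$ uniformly in $\xi$. For large $N$, the domains $G_{\pm2R}$ are discs.

Let $\gamma^\xi_0$ be the image of $\partial G_\xi$ under $(x,y)\mapsto(x,\varepsilon y)$. As $\varepsilon\to0$, its length tends to $4R$ uniformly in $\xi$. Since $f_\xi''$ is bounded above, its curvature is at least $-O(\varepsilon)$. So we may assume $L_0<\delta$ and $k>-\delta/2$.

**Their Cheeger constants.** Every vertical cut of $G_\xi$ satisfies
$$2f_\xi(x)\ge h_1m. \tag{16}$$
If $f_\xi(x)\ge b$, this follows from $m\le\pi R^2/4$. If $f_\xi(x)=e_\xi(x)$, one part has area at most $2Rf_\xi(x)$, and it suffices that $R\le1/h_1$.

Changing variables gives
$$h(\gamma_0^\xi)=\inf_{E\subset G_\xi}\frac1{m(E)}\int_{G_\xi\cap\partial^*E}\sqrt{n_x^2+\varepsilon^{-2}n_y^2}\,ds,$$
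where $n$ is the unit normal of $E$. As $\varepsilon\downarrow0$ this quantity is nondecreasing, and it is bounded by its value on a vertical cut.

By the relative isoperimetric inequality in $G_\xi$, almost-minimisers have $m$ bounded below. As $\varepsilon\to0$ they subconverge in $L^1$ to a set $E$ with $\partial_y1_E=0$. This set is bounded by vertical cuts, so (6) and (16) give $P(E)\ge h_1m(E)$. By lower semicontinuity, $\lim_{\varepsilon\to0}h(\gamma_0^\xi)\ge h_1$.

The function $h(\gamma_0^\xi)$ is continuous in $\xi$. Monotonicity in $\varepsilon$ and compactness now give $h(\gamma^\xi_0)>4\sigma/\pi-\delta$ for all $\xi$, once $\varepsilon$ is small.

**The gate closes.** By (3), $T_*\le\varepsilon R^2$ and $L\le5R$ on $[0,T_*)$. Use coordinates translating with velocity $V(0)$. For small $\varepsilon$, the curves stay in $B_{4R}(0)$ on $[0,T_*)$. In these coordinates the ambient field has size at most $CR$ there, with $C$ depending only on $V$. By (4) and the maximum principle, again for small $\varepsilon$,
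$$k\ge-\delta>-\sigma\quad\text{on }[0,T_*). \tag{17}$$

Let $F=\pm y-\varepsilon Nx^2$. At a maximum of $F$ on the curve, $\nu=-\nabla F/|\nabla F|$ and $k\ge-2\varepsilon N$. So at that point
$$\partial_t(F\circ\gamma)\le-|\nabla F|(\sigma-2\varepsilon N-CR)\le-\sigma'' .$$
Hence, for $t<T_*$,
$$|y|\le\varepsilon(b'+Nx^2)-\sigma''t\quad\text{on }\gamma_t^\xi. \tag{18}$$

Let $\mathcal G$ be the set of $\xi$ whose flow shrinks to a round point, and put $t_1=\vartheta\varepsilon R^2/2$. For $\xi\in\mathcal G$ the area tends to zero, so (3) gives
$$T\ge\frac{\varepsilon|G_\xi|}{2\pi+5\sigma R+2\lambda\varepsilon\pi R^2}>t_1,$$
provided $R$ is small and $N$ is large. Since $\varepsilon b'<\sigma''t_1$, (18) shows that $\gamma^\xi_{t_1}$ misses the line $x=0$.

By Corollary B(a), $\pm2R\in\mathcal G$. These two curves start in $\{\pm x\ge R\}$, and their extreme $x$-coordinates move outwards at speed at most $CR$. So at time $t_1$ they lie on opposite sides of $x=0$. If $\mathcal G$ were the whole interval, the connected curves $\gamma_{t_1}^\xi$ would pass continuously from one side to the other without meeting this line. Therefore $\mathcal G\ne[-2R,2R]$.

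**The threshold curve.** The set $\mathcal G$ is relatively open. Indeed, a flow in $\mathcal G$ eventually becomes strictly convex and arbitrarily short, so Corollary B(a) applies to nearby flows at that time. Hence there exists $\xi_*\in\overline{\mathcal G}\setminus\mathcal G$.

Suppose that $T_*<T$ for $\xi_*$. Then the smooth curve $\gamma^{\xi_*}_{T_*}$ has a multiple point, at which all branches are tangent. Two adjacent branches have opposite normals, since the curve is embedded at earlier times. Write them as graphs $u_1,u_2$ over the common tangent. At the contact point the ambient field cancels, and (17) gives
$$\partial_t(u_1-u_2)=\pm(k_1+k_2+2\sigma)\ne0 .$$
So $u_1-u_2$ changes sign in time at that abscissa. The sign change persists for $\xi$ near $\xi_*$, and all these flows lose embeddedness. This contradicts $\xi_*\in\overline{\mathcal G}$.

Thus $T=T_*<\infty$ for $\xi_*$. Since $\xi_*\notin\mathcal G$, the curve $\gamma_0^{\xi_*}$ has all the required properties. ∎

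## 7. Asymptotics: proof of Theorem D

Put $\varrho=e^{-\tau}$. Since $c(t)-x_0=O(\varrho^2)$, the rescaled curve is eventually a polar graph $r=1+u$, with $u\to0$ smoothly. If $\hat k$ is its curvature, then
$$r_\tau=r-\sqrt{1+r_\theta^2/r^2}\,\Big(\hat k+\varrho\sigma+\varrho\langle V(c+\varrho re_\theta)-V(c),\nu\rangle\Big).$$
Thus $u_\tau=u_{\theta\theta}+2u+g$, where
$$g=\mathcal N(u,u_\theta,u_{\theta\theta})-\sigma e^{-\tau}\sqrt{1+u_\theta^2/r^2}+e^{-2\tau}\big(\langle DV(x_0)e_\theta,e_\theta\rangle+\mathcal R\big).$$
Here $\mathcal N$ is smooth and vanishes to second order at $0$, and $\|\mathcal R\|_{C^n}\le C_n(\|u\|_{C^{n+1}}+e^{-\tau})$.

Fix $n\geq1$ and let $\|\cdot\|$ be the $H^n$ norm. Interpolation gives
$$\|\mathcal N\|\le C\|u\|_{H^{n+3}}^2\le C\|u\|\,\|u\|_{H^{n+6}} .$$
So $\|g\|\le\frac14\|u\|+Ce^{-\tau}$ for $\tau\ge\tau_0$, if $\tau_0$ is large.

The operator $\partial_\theta^2+2$ has eigenvalues $2,1,-2,-7,\dots$. Apply Duhamel's formula forwards on the negative modes, and backwards from infinity on the positive modes. This gives
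$$\|u(\tau)\|\le Ce^{-2\tau}+\int_{\tau_0}^\tau e^{-2(\tau-\tau')}\|g\|\,d\tau'+\int_\tau^\infty e^{-(\tau'-\tau)}\|g\|\,d\tau'. \tag{19}$$
The finite numbers $M_b=\sup_{\tau\ge\tau_0}\min(e^\tau,b)\|u(\tau)\|$ therefore satisfy $M_b\le C+\frac12M_b$, uniformly in $b$. Hence $u=O(e^{-\tau})$ in every $H^n$.

It follows that $g=-\sigma e^{-\tau}+O(e^{-2\tau})$. The function $u-\frac\sigma3e^{-\tau}$ then solves the same linear equation with source $O(e^{-2\tau})$. By (19) it is $O(\tau e^{-2\tau})$. Substituting once more,
$$g=-\sigma e^{-\tau}+e^{-2\tau}\big(c_0+\langle Se_\theta,e_\theta\rangle\big)+O(\tau e^{-3\tau})$$
for a constant $c_0$.

The function $\langle Se_\theta,e_\theta\rangle$ lies in the eigenspace with eigenvalue $-2$, so it contributes $\tau e^{-2\tau}\langle Se_\theta,e_\theta\rangle$ to $u$. The constant $c_0$ contributes $-\frac14c_0e^{-2\tau}$. By (19), what remains is $O(e^{-2\tau})$. This is the stated expansion. ∎
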